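\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}

\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title[Na\"{\i}ve liftings, one variable at a time]
{Na\"{\i}ve liftings of DG modules,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a polynomial or free extension of a strongly commutative
differential graded (DG) algebra $A$ by finitely many variables of positive
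degrees. Nasseh, Ono, and Yoshino proved that a bounded below semifree DG
$B$-module without self-extensions of positive degree is na\"{\i}vely liftable
to $A$; for free extensions they assume that $A$ has divided powers. We give a
short, self-contained proof by an induction that absorbs the first variable into
the base. The only computation is the substitution $X\mapsto X+Y$ in one
variable. The proof needs no divided powers on $A$, allows both kinds of
extension to be mixed, and shows that the splitting is unique up to homotopy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

All algebras below are defined over a fixed commutative ring $R$.\vspace{5pt}

Auslander, Ding, and Solberg~\cite{ADS} showed that the vanishing of
self-extensions allows a finitely generated module to be lifted along the
quotient of a complete local ring by a regular sequence. Their theory was
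carried over to complexes by Yoshino~\cite{Y}, and to differential graded (DG)
modules over Koszul complexes by Nasseh and Sather-Wagstaff~\cite{NS}.

Given a homomorphism $A\to B$ of DG algebras, one calls a semifree DG $B$-module
\emph{liftable} to $A$ if it is isomorphic, in the derived category, to
$M\otimes_AB$ for some semifree DG $A$-module $M$. For the adjunction of a
single variable there is the following result of Nasseh and Yoshino and of Ono
and Yoshino, which we quote only as background. The notation is explained
in~\ref{para:simple}.

\begin{thm}[\cite{NY,OY}]\label{thm:one}
Suppose that $B=A\langle X\rangle$ with $|X|>0$, and that the semifree DG
$B$-module $N$ satisfies $\Ext_B^{|X|+1}(N,N)=0$. Then $N\oplus\shift^{|X|}N$ is
liftable to $A$ when $|X|$ is odd, and $N$ itself is liftable to $A$ when $|X|$
is even and $N$ is bounded below.
\end{thm}

Nasseh, Ono, and Yoshino~\cite{NOYj,NOY} introduced a lifting property that does
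not refer to parity. Every DG $B$-module $L$ is the target of the surjection
$$
\pi_L\colon L\otimes_AB\to L,\qquad \pi_L(m\otimes b)=mb,
$$
where $B$ acts on the second factor. A semifree DG $B$-module $N$ is
\emph{na\"{\i}vely liftable} to $A$ if some DG $B$-module homomorphism $\rho$
satisfies $\pi_N\rho=\id_N$. Our aim is to give a simpler proof of the main
result of~\cite{NOY}.

\begin{mthm*}[Nasseh, Ono, and Yoshino]
Let $A$ be a DG algebra, and let $X_1,\ldots,X_n$ be finitely many variables of
positive degrees. Suppose that
\begin{enumerate}[\rm(a)]
\item $B$ is a polynomial extension $A[X_1,\ldots,X_n]$; or
\item $B$ is a free extension $A\langle X_1,\ldots,X_n\rangle$.
\end{enumerate}
Then every bounded below semifree DG $B$-module $N$ such that $\Ext^i_B(N,N)=0$
for all $i\geq1$ is na\"{\i}vely liftable to $A$, and is a direct summand of a
DG $B$-module liftable to $A$.
\end{mthm*}

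In~\cite{NOY}, case (b) has the additional hypothesis that $A$ is a divided
power algebra. The proof given there treats all the variables at once. It
determines generators and a monomial basis for the diagonal ideal
$J=\ker(B\otimes_AB\to B)$, shows that the ordinary or divided powers of $J$ are
DG ideals with semifree subquotients, and uses homotopy limits to obtain
$\Ext^1_B(N,N\otimes_BJ)=0$. The later papers~\cite{NOYo,NOYt,NOYc} characterize
na\"{\i}ve liftability by obstruction classes, tensor algebras, and connections,
but we know of no other proof of Main Theorem.

One cannot simply remove the last variable and induct, because the vanishing of
self-extensions is lost on restricting $N$ to a subalgebra. We keep $B$ and $N$
fixed instead, and absorb the \emph{first} variable into $A$. This induction
proves the following statement, of which Main Theorem uses the case $L=N$ and
$i=0$.

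\begin{thm}\label{thm:ext}
Let $B$ be obtained from $A$ by finitely many simple extensions, each of any of
the types in~\ref{para:simple}. Let $N$ and $L$ be DG $B$-modules, with $N$
semifree and $L$ bounded below, such that $\Ext^i_B(N,L)=0$ for all $i\geq1$.
Then
$$
\Ext^i_B(N,\pi_L)\colon\Ext^i_B(N,L\otimes_AB)\to\Ext^i_B(N,L)
$$
is bijective for all $i\geq0$.
\end{thm}

From~\cite{NOY} we take the idea of filtering a kernel so that the subquotients
are positive shifts of a module for which the vanishing of Ext is known. There
that module is $N$. Here it is $L\otimes_CB$, where $C$ is the extension of $A$
by the first variable, and the vanishing comes from the inductive hypothesis. As
a result we meet only one variable, whose differential lies in the base, and we
never examine how the differential of one variable involves the others. The
structure theory of $J$ and the notion of DG smoothness
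\cite[Sections 3 and 6]{NOY} are therefore not needed, and neither are divided
powers of general elements.

The one-variable filtration is constructed in Section~\ref{sec:translation}.
Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}, where a sum of
homotopies takes the place of homotopy limits, and Main Theorem is deduced in
Section~\ref{sec:main}. No result of the cited papers is used in these proofs.

\section{Notation and preliminaries}\label{sec:prelim}

This section fixes our conventions, which agree with those of~\cite{NOY}. For
background on DG algebras and the adjunction of variables, see~\cite{Av,T}.

\begin{para}\label{para:dg}
A \emph{DG algebra} is non-negatively graded, has a differential $d$ of degree
$-1$, and is strongly commutative: $ab=(-1)^{|a||b|}ba$, and $a^2=0$ when $|a|$
is odd. DG modules are right modules. We write
$\inf M=\inf\{j\mid M_j\neq0\}$, with $\inf 0=\infty$, and call $M$
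\emph{bounded below} if $\inf M>-\infty$. The shift $\shift^sM$ has
$(\shift^sM)_j=M_{j-s}$, the same right action as $M$, and the differential
$(-1)^s\partial^M$.
\end{para}

\begin{para}\label{para:ext}
A DG $B$-module $N$ is \emph{semifree} if it has a well-ordered homogeneous
basis in which the differential of each element is a combination of earlier
ones. If $N$ is bounded below and free as a graded module, then it is semifree:
well-order a homogeneous basis so that degrees do not decrease.

The complex $\Hom_B(N,M)$ of graded $B$-linear maps has the differential
$\delta(f)=\partial^Mf-(-1)^{|f|}f\partial^N$. For semifree $N$ one sets
$\Ext^i_B(N,M)=\HH_{-i}(\Hom_B(N,M))$, so that
$\Ext^i_B(N,\shift^sM)\cong\Ext^{i+s}_B(N,M)$. Graded $B$-linear maps from $N$
lift along surjections, because $N$ is free as a graded module. Hence a short
exact sequence of DG $B$-modules gives a long exact sequence for $\Ext_B(N,-)$.
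\end{para}

\begin{para}\label{para:simple}
Let $X$ be a variable of degree $e\geq1$, and let $t\in A_{e-1}$ be a cycle. A
\emph{simple extension} of $A$ with $dX=t$ is a DG algebra
$C=\bigoplus_{k\geq0}Ax_k$ of one of the following three types. In each of them
$x_0=1$, $x_1=X$, $|x_k|=ke$, and the non-zero $x_k$ form a basis of $C$ over
$A$.
\begin{enumerate}[\rm(1)]
\item \emph{Exterior}: $e$ is odd and $x_k=X^k$, which is zero for $k\geq2$.
\item \emph{Polynomial}: $e$ is even, $x_k=X^k$, and $dx_k=kx_{k-1}t$ for
$k\geq1$.
\item \emph{Divided power}: $e$ is even, $x_kx_l=\binom{k+l}{k}x_{k+l}$, and
$dx_k=x_{k-1}t$ for $k\geq1$.
\end{enumerate}
A \emph{polynomial extension} $A[X_1,\ldots,X_n]$ is the result of $n$
successive simple extensions of types (1) and (2). A \emph{free extension}
$A\langle X_1,\ldots,X_n\rangle$ is the result of $n$ successive simple
extensions of types (1) and (3). Any finite succession of simple extensions of
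$A$ is free as a graded $A$-module.
\end{para}

\section{Translation of the variable in a simple extension}
\label{sec:translation}

The filtration in the next lemma is by order of vanishing in the Taylor
expansion $c(X)\mapsto c(X+Y)$. This classical change of variables corresponds
to the one-variable case of the description of the enveloping algebra
in~\cite[Section 6]{NOY}.

\begin{lem}\label{lem:filtration}
Let $C$ be a simple extension of $A$ by a variable $X$ of degree $e$, and let
$L$ be a DG $C$-module. There are DG $C$-submodules
$$
L\otimes_AC=F^0\supseteq F^1\supseteq F^2\supseteq\cdots
$$
such that $F^1$ is the kernel of the multiplication map $L\otimes_AC\to L$, each
$F^k/F^{k+1}$ is zero or isomorphic to $\shift^{ke}L$, and
$\inf F^k\geq\inf L+ke$.
\end{lem}

\begin{proof}
Let $E=\bigoplus_kCy_k$ be the simple extension of $C$, of the same type as
$A\to C$, by a variable $Y$ of degree $e$ with $dY=0$. Set
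$$
z_k=(X+Y)^k\ \text{ in types (1) and (2)},\qquad
z_k=\sum_{j=0}^kx_{k-j}y_j\ \text{ in type (3)}.
$$
The $z_k$ obey the same rules for products and differentials as the $x_k$. In
types (1) and (2) this holds because $X+Y$ has degree $e$ and differential $t$.
In type (3), termwise differentiation gives $dz_k=z_{k-1}t$, and the coefficient
of $x_{k+l-j}y_j$ in $z_kz_l$ is
$\sum_r\binom{j}{r}\binom{k+l-j}{k-r}=\binom{k+l}{k}$. Thus the $A$-linear map
$\sigma\colon C\to E$ with $\sigma(x_k)=z_k$ is a homomorphism of DG algebras.
By construction, $\sigma(c)\in c+\sum_{j\geq1}Cy_j$ for all $c\in C$.

Let $C$ act on $L\otimes_CE$ through $\sigma$ on the second factor. Then
$$
\theta\colon L\otimes_AC=\bigoplus_kL\otimes x_k\longrightarrow
L\otimes_CE=\bigoplus_kL\otimes y_k,\qquad
\theta(m\otimes c)=m\otimes\sigma(c),
$$
is a homomorphism of DG $C$-modules. It is bijective because it is
unitriangular: $\theta(m\otimes x_k)\in m\otimes y_k+\sum_{j<k}L\otimes y_j$.

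Put $G^k=\bigoplus_{j\geq k}L\otimes y_j$, so that $\inf G^k\geq\inf L+ke$. For
homogeneous $m\in L$ and $c\in C$ we have
$$
\partial(m\otimes y_k)=\partial m\otimes y_k,\qquad
(m\otimes y_k)\sigma(c)\equiv(-1)^{ke|c|}mc\otimes y_k\pmod{G^{k+1}}.
$$
Hence each $G^k$ is a DG $C$-submodule, and if $y_k\neq0$, then
$m\otimes y_k\mapsto(-1)^{ke|m|}m$ is an isomorphism
$G^k/G^{k+1}\to\shift^{ke}L$ of DG $C$-modules. The composite of $\theta$ with
$G^0\to G^0/G^1\cong L$ sends $m\otimes c$ to $mc$. So $F^k=\theta^{-1}(G^k)$
has the required properties.
\end{proof}

\section{Sums of homotopies and proof of Theorem~\ref{thm:ext}}\label{sec:ext}

The following lemma is a standard successive approximation argument. It is a DG
analogue of the dual of Eklof's lemma (see~\cite{ET}), and it serves the purpose
that homotopy limits serve in~\cite[Section 4]{NOY}.

\begin{lem}\label{lem:sum}
Let $N$ be a semifree DG $B$-module, and let $M^1\supseteq M^2\supseteq\cdots$
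be DG $B$-modules with $\inf M^k\to\infty$. If $i$ is an integer such that
$\Ext^i_B(N,M^k/M^{k+1})=0$ for all $k\geq1$, then $\Ext^i_B(N,M^1)=0$.
\end{lem}

\begin{proof}
Let $f_1\in\Hom_B(N,M^1)$ be a cycle of degree $-i$. Suppose that a cycle
$f_k\in\Hom_B(N,M^k)$ of degree $-i$ has been constructed. Its image in
$\Hom_B(N,M^k/M^{k+1})$ is the boundary of some map, which we lift to
$h_k\in\Hom_B(N,M^k)$ of degree $1-i$. Then $f_{k+1}=f_k-\delta(h_k)$ is a cycle
in $\Hom_B(N,M^{k+1})$, and we continue.

On each graded component of $N$, the maps $f_k$ and $h_k$ vanish for $k\gg0$,
since $\inf M^k\to\infty$. So $h=\sum_kh_k$ is a well-defined $B$-linear map,
and the equalities $f_1=\delta(h_1+\cdots+h_k)+f_{k+1}$ give $f_1=\delta(h)$.
\end{proof}

\begin{para}{\emph{Proof of Theorem~\ref{thm:ext}.}}\label{para:induction}
We induct on the number $n$ of simple extensions leading from $A$ to $B$. If
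$n=0$, then $\pi_L$ is an isomorphism. Let $n\geq1$, let $A\to C$ be the first
simple extension, and let $e\geq1$ be the degree of its variable. The map
$\pi_L$ is the composite of the surjections
$$
L\otimes_AB\cong(L\otimes_AC)\otimes_CB\xra{\ p\ }L\otimes_CB\xra{\ q\ }L
$$
given by multiplication. By the inductive hypothesis for $C\to B$, the map
$\Ext^i_B(N,q)$ is bijective for all $i\geq0$. In particular,
\begin{equation}\label{eq:vanish}
\Ext^i_B(N,L\otimes_CB)=0\qquad\text{for all }i\geq1.
\end{equation}

Take the filtration $F^k$ of $L\otimes_AC$ from Lemma~\ref{lem:filtration}, and
put $M^k=F^k\otimes_CB$. The functor $-\otimes_CB$ is exact, as $B$ is free as a
graded $C$-module. Hence the $M^k$ form a descending chain of DG $B$-modules,
$M^1=\ker p$, and each $M^k/M^{k+1}$ is zero or isomorphic to
$\shift^{ke}(L\otimes_CB)$. Moreover $\inf M^k\geq\inf L+ke$, which tends to
$\infty$.

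For $i\geq0$ and $k\geq1$ we have $i+ke\geq1$, so~\eqref{eq:vanish} gives
$\Ext^i_B(N,M^k/M^{k+1})=0$. By Lemma~\ref{lem:sum}, $\Ext^i_B(N,\ker p)=0$ for
all $i\geq0$. The long exact sequence now shows that $\Ext^i_B(N,p)$ is
bijective for all $i\geq0$, and therefore so is $\Ext^i_B(N,\pi_L)$.\qed
\end{para}

\section{Splitting of $\pi_N$ and proof of Main Theorem}\label{sec:main}

It remains to pass from a splitting up to homotopy to an actual splitting.

\begin{para}{\emph{Proof of Main Theorem.}}\label{para:main}
Apply Theorem~\ref{thm:ext} with $L=N$ and $i=0$. It provides a DG $B$-module
homomorphism $\rho'\colon N\to N\otimes_AB$ and a map $h\in\Hom_B(N,N)$ of
degree $1$ such that $\pi_N\rho'=\id_N+\delta(h)$. Lift $h$ to
$h'\in\Hom_B(N,N\otimes_AB)$ of degree $1$ with $\pi_Nh'=h$. Then
$\rho=\rho'-\delta(h')$ is a DG $B$-module homomorphism with $\pi_N\rho=\id_N$.

Thus $N$ is na\"{\i}vely liftable, and it is a direct summand of $N\otimes_AB$.
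Over $A$, the module $N$ is bounded below and free as a graded module, hence
semifree by~\ref{para:ext}. So $N\otimes_AB$ is liftable to $A$.\qed
\end{para}

We close with three comments on the scope of the argument.

\begin{para}\label{para:unique}
The proof in~\ref{para:main} applies to every $B$ allowed in
Theorem~\ref{thm:ext}, so polynomial and divided power variables may occur
together. Since $\Ext^0_B(N,\pi_N)$ is injective, any two splittings of $\pi_N$
are homotopic.
\end{para}

\begin{para}\label{para:example}
In the construction of $\rho$, boundedness serves only to make the sum in
Lemma~\ref{lem:sum} finite in each degree, but it cannot be omitted. Let $A=R$
be a field, let $B=R[X]$ with $|X|=2$ and $dX=0$, and let $N$ be a semifree
resolution of the graded dual $I=\Hom_R(B,R)$. As $I$ lives in non-positive
degrees, for $i\geq1$ we have
$$
\Ext^i_B(N,N)\cong\HH_{-i}(\Hom_B(N,I))\cong\Hom_R(\HH_i(N),R)=0.
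$$
Now $X$ acts injectively on $\HH(N\otimes_RB)\cong I\otimes_RB$, whereas it
kills $\HH_0(N)\cong I_0\neq0$. Hence $\pi_N$ does not split.
\end{para}

\begin{para}\label{para:infinite}
The induction in~\ref{para:induction} starts from the base $B$ and reaches $A$
in finitely many steps. It therefore does not address the Na\"{\i}ve Lifting
Conjecture of~\cite[Section 7]{NOY}, which concerns infinitely many variables
and implies the Auslander-Reiten Conjecture for commutative noetherian local
rings.
\end{para}

\end{document}
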